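\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{growth}}
\newtheorem*{thmB}{Theorems~\ref{bounds} and~\ref{image}}
\newtheorem*{thmC}{Theorem~\ref{exact}}
\newtheorem*{thmD}{Theorem~\ref{aperiodic}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\KO}{\mathit{KO}}\newcommand{\KU}{\mathit{KU}}\newcommand{\ko}{\mathit{ko}}
\newcommand{\MTSpin}{MT\mathrm{Spin}}\newcommand{\MTH}{\mathit{MTH}}
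\newcommand{\FI}{\mathit{F2I}}\newcommand{\Cl}{\mathit{C\ell}}
\newcommand{\ft}{\mathbin{\hat\times}}
\newcommand{\cx}{\mathbf c}\newcommand{\re}{\mathbf r}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ext}{Ext}

\title{Bott spirals for compact symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debray--Krulewski--Stehouwer computed the image of the free-to-interacting map for the fermionic groups $E_{\ell,k}$, where it grows sixteenfold with each Bott period. We treat all compact fermionic groups. The character of a free phase determines, at every prime and up to a bounded factor, its order as an interacting phase. For finite groups, the image is eventually a sum of cyclic groups obeying an exact periodic law. When the bosonic group is an elementary abelian $2$-group, we give the image in closed form for every twist and dimension. Finally, exact periodicity can fail for compact groups: we construct a spiral that deviates from its pattern precisely along the powers of $2$.
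\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and motivation}
A free fermion phase of infinite order may acquire finite order once interactions are allowed. Fidkowski--Kitaev~\cite{FK10} found the first example, of order $8$. Queiroz--Khalaf--Stern~\cite{QKS16} found families in which the order is multiplied by $16$ when the dimension increases by $8$, although the free classification repeats. This pattern is known as the \emph{Bott spiral}.

Freed--Hopkins~\cite[\S9]{FH21} model the passage from free to interacting phases by a homomorphism from $K$-theory to Anderson-dual bordism, the \emph{free-to-interacting map}. Debray--Krulewski--Stehouwer~\cite{DKS26} defined this map for the groups $E_{\ell,k}$ generated by $\ell+k$ anticommuting time-reversal symmetries. Their main theorem computes its image, a cyclic $2$-group whose order follows the spiral.

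The groups $E_{\ell,k}$ are special in two ways. Their bosonic quotients are elementary abelian, and their group algebras are Clifford algebras, so the free classification is cyclic. We ask what becomes of the spiral without either property. Our theorems concern the homomorphism itself; their physical reading depends on the ansatz of Freed--Hopkins.

\subsection*{Earlier work}
Chen--Kapustin--Turzillo--You~\cite{CKTY19} compare free and interacting phases for general unitary symmetries in low dimensions. For cyclic symmetry with conserved charge, Shiozaki--Shapourian--Ryu~\cite[Appendix E]{SSR17} express the breakdown of the free classification through powers of the augmentation ideal. The untwisted $\ko$-theory of elementary abelian $2$-groups is due to Yu~\cite{Yu95}, and Bruner--Greenlees~\cite{BG10} treat many other finite groups. Debray--Krulewski--Pacheco-Tallaj~\cite{DKP26} relate the fourfold periodicity of the family $E_{\ell,k}$ to the $Q_1$-local Picard group of $\mathcal A(1)$. Sheinbaum--Antol\'in Camarena~\cite{SA26} propose a free-to-interacting map for crystalline symmetries, with a different target. Our starting point is Atiyah's filtration of the representation ring~\cite{Ati61}.

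\subsection*{Main results}
Let $G_f$ be a compact fermionic group with grading $\theta$ and bosonic quotient $G$. Write $\cF_d$ for its group of free phases in spatial dimension $d$, and
\[
\FI_d\colon\cF_d\longrightarrow[\MTH(G_f),\Sigma^{d+2}I_\Z]
\]
for the free-to-interacting map. We identify $\cF_d$ with $\cF_{d+8}$, and let $d$ range over one residue class mod $8$. A free phase $x$ then has a sequence of \emph{interacting orders}
\[
o_d(x)\coloneqq\text{the order of }\FI_d(x).
\]
It also has a character $\chi_x$ (Definition~\ref{char}). For a prime $p$, let $q_p(x)$ be the least order of a $p$-element of $G$ lying in a component on which $\chi_x\not\equiv0$. Put $q_p(x)=\infty$ if there is no such element. We write $v_p$ for the $p$-adic valuation and $\varphi$ for Euler's function, with $1/\varphi(\infty)=0$.

\begin{thmA}
If $\chi_x\not\equiv0$ on the identity component of $G$, then $o_d(x)=\infty$ for large $d$. Otherwise $o_d(x)$ is always finite, only finitely many primes occur in these numbers, and
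\[
v_p(o_d(x))=\frac{d}{2\varphi(q_p(x))}+O(1).
\]
\end{thmA}

So the $2$-part of a finite order grows at the sixteenfold rate exactly when the character is nonzero on a component containing an involution. Other rates occur: fourfold per Bott period when $q_2=4$, and ninefold at the prime $3$ when $q_3=3$.

For finite groups we control the error term, and then the whole image. If $\chi_x(1)=0$, let $\nu_d(x)$ be the least positive integer $\nu$ such that
\begin{equation}\label{nu}
\nu\,\chi_x(g)\,p^{-(d+6)/2\varphi(q)}\quad\text{is an algebraic integer}
\end{equation}
for every $g\in G$ of prime power order $q=p^j>1$. If $\chi_x(1)\ne0$, put $\nu_d(x)=\infty$.

\begin{thmB}
Let $G$ be finite. For $d\ge-1$, we have $\nu_d(x)\mid o_d(x)\mid 2|G|\,\nu_d(x)$. For large $d$,
\[
\im\FI_d\cong\Z^{\rho}\oplus(\Z/2)^{h}\oplus\bigoplus_{q=p^j>1}\ \bigoplus_{i=1}^{r_q}\Z/p^{\,d/2\varphi(q)+c_{q,i}(d)}.
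\]
Here $\rho\le1$, $h$ and $r_q$ depend only on $d\bmod 8$, and each $c_{q,i}$ has period dividing $8\varphi(|G|)$.
\end{thmB}

The next result contains the computation of the image in~\cite{DKS26}.

\begin{thmC}
Let $G$ be an elementary abelian $2$-group, with any twist, and let $d\ge-1$. Then $\im\FI_d$ is given by the closed formula~\eqref{table}. If $\cF_d$ is torsion-free, then $o_d(x)=\nu_d(x)$ for every $x\in\cF_d$.
\end{thmC}

It is natural to hope that the error term in Theorem~\ref{growth} is always eventually periodic. We prove this when $G$ is finite, and for compact $G$ when $q_p(x)=p$, which includes every sixteenfold spiral (Theorem~\ref{periodic}). In general it is false.

\begin{thmD}
There are a compact fermionic group and a free phase $x$ such that, for all $k\ge1$,
\[
o_{8k-2}(x)=\begin{cases}2^{2k-1},&k\text{ is a power of }2,\\ 2^{2k},&\text{otherwise.}\end{cases}
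\]
\end{thmD}

We do not determine the functions $c_{q,i}$ for a general finite group, or the dimension at which periodicity begins. We also do not study the cokernel of $\FI_d$.

\subsection*{Outline}
In \S\ref{s:setup} we define the map and compare its kernel with the skeletal filtration. In \S\ref{s:growth} we obtain the growth law by induction from Cartan subgroups. Periodicity is proved in \S\ref{s:period}, the closed formula in \S\ref{s:elab}, and the aperiodic example in \S\ref{s:aperiodic}.

\section{Fermionic groups, characters, and the free-to-interacting map}\label{s:setup}

This section fixes conventions and recalls the facts about twisted cohomology that we use. Its main point is Proposition~\ref{kernel}.

\subsection{Free phases and their characters}
A \emph{fermionic group} is a compact Lie group $G_f$ with a central involution $(-1)^F$ and a homomorphism $\theta\colon G_f\to\Z/2$ vanishing on $(-1)^F$. We put $G=G_f/\langle(-1)^F\rangle$. The \emph{twist} is $\tau=(\theta,\omega)$, where $\omega\in H^2(BG;\Z/2)$ is the extension class. Closed subgroups of $G$ inherit these data. We write $\ft$ for the graded central product of fermionic groups~\cite[\S1.1]{DKS26}. The group $E_{\ell,k}$ is the $\ft$-product of $\ell$ copies of $E_{1,0}=\mathrm{Pin}_1^+$ and $k$ copies of $E_{0,1}=\mathrm{Pin}_1^-$.

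\begin{defn}\label{char}
Choose $n\ge0$ with $n\equiv2-d\bmod8$. Consider finite-dimensional graded real representations $M$ of $G_f$, in which $(-1)^F$ acts by $-1$ and $g$ has parity $\theta(g)$, with a supercommuting action of the Clifford algebra $\Cl_{-n}=\langle f_1,\dots,f_n\rangle$. The group $\cF_d=\cF_d(G_f)$ consists of these, modulo those for which the action extends to $\Cl_{-n-1}$. The \emph{character} of $x=[M]$ is
\[
\chi_x(g)=2^{-n/2}\operatorname{str}(f_1\cdots f_n\,g\mid M).
\]
\end{defn}

For finite groups $\cF_d=K_{2-d}(\R^f[G_f])$, as in~\cite[\S2.1]{DKS26}. The character is well defined, since an additional Clifford generator forces the supertrace to vanish. It is preserved by Bott periodicity, because the Bott module can be chosen with $\operatorname{str}(f_1\cdots f_8)=16$. It changes only by a sign under conjugation and under multiplication by $(-1)^F$, so its vanishing and divisibility are properties of elements of $G$.

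The group $\cF_d$ is an $RO(G)$-module, and $x\mapsto\chi_x$ is linear. Characters are multiplicative up to sign for the product $\cF_d(G_f)\otimes\cF_{d'}(G_f')\to\cF_{d+d'-2}(G_f\ft G_f')$. Complex representations give groups $\cF_d^\C$, with complexification $\cx$ and realification $\re$ satisfying $\re\cx=2$. For finite groups, a complex class is determined by its character.

\begin{exm}\label{gens}
There are generators $\lambda\in\cF_1(E_{1,0})$ and $e\in\cF_3(E_{0,1})$, and external multiplication by either is an isomorphism. Their characters are $\pm\sqrt2$ on odd elements and $0$ on even ones. The restriction of $\lambda$ to the trivial group is $\eta\in\KO_1$. The generator $a\in\KO_4$ is the realification of a complex generator and has character $\pm2$. These facts follow from the table of Clifford modules~\cite{ABS64}.
\end{exm}

\subsection{Defining the map}
Let $\MTH(G_f)$ be the bordism spectrum of manifolds with $G_f$-twisted spin structure. For an $\MTSpin$-module $E$, let $E^n_\tau(BG)$ be the group of homotopy classes of module maps $\MTH(G_f)\to\Sigma^nE$. We use two standard facts.
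\begin{enumerate}
\item This is the cohomology of $BG$ with coefficients in a local system of spectra with fiber $E$~\cite{HJ20}. It is therefore a module over $\MTSpin^*(BG)$, and has a skeletal filtration $F^p$, consisting of the classes that vanish on the $(p-1)$-skeleton. It has restrictions and Becker--Gottlieb transfers~\cite{BG76}, natural in $E$, with $\tr(u\cdot\res y)=\tr(u)\,y$.
\item For $E=\KO$ or $\KU$, it is $K$-theory with local coefficients~\cite{DK70,HJ20,HS20}. The Borel construction gives an $RO(G)$-linear map $\cF_d\to\KO_\tau^{d-2}(BG)$, written $x\mapsto\hat x$, and a complex analog. These commute with restriction, $\cx$ and $\re$.
\end{enumerate}
We call $\tau$ a \emph{vector bundle twist} if it equals $(w_1(W),w_2(W))$ for a virtual representation $W$ of rank $0$. Then $\MTH(G_f)\simeq\MTSpin\wedge BG^W$ and $\cF_d\cong\widetilde{\KO}{}_G^{d-2}(S^W)$, and $x\mapsto\hat x$ is the usual multiplicative completion map; see~\cite[\S\S1.4--1.5]{DKS26}.

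\begin{defn}
The \emph{free-to-interacting map} $\FI_d$ is $x\mapsto\hat x$ followed by the map induced by
\begin{equation}\label{chain}
\KO\simeq\Sigma^4I_\Z\KO\longrightarrow\Sigma^4I_\Z\ko\xrightarrow{\ \iota\ }\Sigma^4I_\Z\MTSpin.
\end{equation}
The equivalence is Anderson self-duality~\cite{HS14}, and $\iota$ is dual to the Atiyah--Bott--Shapiro orientation. We write $\cK_d=\ker\FI_d$.
\end{defn}

Let $\sigma$ be the sign representation of $\Z/2$. Up to sign, $\hat\lambda$ is the difference bundle class on $(B\Z/2)^\sigma$, and $\hat e$ is induced by the stable map
\begin{equation}\label{emap}
e\colon P\coloneqq(B\Z/2)^{1-\sigma}\longrightarrow\Sigma(B\Z/2)_+\longrightarrow S^1.
\end{equation}
The twisted Atiyah--Bott--Shapiro map of~\cite[\S3.4]{DKS26} is thus $\hat\lambda^\ell\hat e^k$. Hence for $E_{\ell,k}$ our map agrees with theirs up to sign.

The maps~\eqref{chain} are $\MTSpin$-linear. So if $8\mid L$ and $\Lambda\in RO(G)$, then
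\begin{equation}\label{mult}
\Lambda\cK_d\subset\cK_{d+L}\quad\text{whenever $\hat\Lambda\in\KO^L(BG)$ lifts to }\MTSpin^L(BG).
\end{equation}
A Bott manifold provides such a lift for $\Lambda=1$ and $L=-8$. Therefore $\cK_{d+8}\subset\cK_d$.

\subsection{The kernel and the skeletal filtration}

\begin{prop}\label{kernel}
The kernel of $\KO_\tau^{d-2}(BG)\to(I_\Z\ko)_\tau^{d+2}(BG)$ is $F^{d+3}=F^{d+6}$. On $\tau$-twisted cohomology, the map $\iota$ is injective
\begin{enumerate}
\item after localizing at $2$, if $\tau$ is a vector bundle twist;
\item integrally, if $G=T\times C$ with $T$ a torus and $C$ finite cyclic.
\end{enumerate}
\end{prop}

\begin{proof}
On homotopy groups one sees that the first arrow in~\eqref{chain} is the Postnikov truncation $\KO\to\tau_{\le4}\KO$. Its fiber is $7$-connected, so a class in the kernel lies in $F^{d+6}$. Conversely, a class in $F^{d+3}$ is supported on cells of dimension at least $d+3$. It dies in $\Sigma^{d-2}\tau_{\le4}\KO$, which has no homotopy above degree $d+2$.

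The orientation $\MTSpin\to\ko$ has a $2$-local section~\cite{ABP67}. Smashing with $BG^W$ and dualizing proves (1).

For (2), we have $H^3(BG;\Z)=0$, so $\omega$ is the reduction of the first Chern class of a character. Thus $\tau$ is a vector bundle twist, and it remains to localize at an odd prime. If $\theta\ne0$, the Thom spectrum becomes contractible. If $\theta=0$, the Thom isomorphism removes the twist. The homology of $BG$ is then generated by products of a lens space or a point with complex projective spaces. So the Atiyah--Hirzebruch spectral sequences for spin bordism and $\ko$-homology collapse, and $\MTSpin_*(BG)\to\ko_*(BG)$ is onto. Both groups are finite in odd degrees and torsion-free in even degrees. The map therefore induces injections on $\operatorname{Hom}(-,\Z)$ and $\Ext(-,\Z)$, hence on Anderson duals.
\end{proof}

In particular, $\hat x\in F^{d+3}$ always implies $x\in\cK_d$. Transfers preserve $F^{d+3}$, since it is the kernel of a natural map.

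\section{The rate of growth}\label{s:growth}

We first compute the filtration for products of a torus and a cyclic group. Restriction to such subgroups gives lower bounds on interacting orders, and transfer from them gives upper bounds.

\subsection{Topologically cyclic groups}
Let the bosonic group be $S=T\times C$, and let $I\subset R(S)$ be the augmentation ideal. If $\theta=0$, put $\epsilon=0$ and $M=R(S)$. Otherwise put $\epsilon=1$ and $M=R(S)/(1+\sigma)$, where $\sigma=(-1)^\theta$. We regard elements of $M$ as functions on $\theta^{-1}(\epsilon)$.

\begin{lem}\label{cartan}
If $d\not\equiv\epsilon\bmod2$, then $\cF_d^\C=0$. Otherwise there is an $R(S)$-linear isomorphism $\cF_d^\C\cong M$, $y\mapsto z$, with the following properties.
\begin{enumerate}
\item The character $\chi_y$ vanishes off $\theta^{-1}(\epsilon)$. On that set it is $2^{\epsilon/2}z$ times a nowhere zero function whose values at torsion elements are roots of unity.
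\item $\hat y\in F^{2n+\epsilon}$ if and only if $z\in I^nM$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\omega$ reduces from a Chern class, $S_f$ has a one-dimensional character sending $(-1)^F$ to $-1$. Tensoring with its inverse removes $\omega$. This is a $\KU$-theory Thom isomorphism, so it preserves the filtration. If $\epsilon=0$, we are left with $K_S^*(\mathrm{pt})$. If $\epsilon=1$, we are left with $\widetilde K_S^*(S^{\sigma-1})$. The cofiber sequence for the sphere of $\sigma$ identifies this with $(1-\sigma)R(S)\cong M$ in odd degrees and $0$ in even degrees. Its generator is $\cx\lambda$, which gives (1).

The twisted integral cohomology of $BS$ lies in degrees congruent to $\epsilon$. It is generated over $H^*(BS;\Z)$ by its part of degree $\epsilon$, and $H^*(BS;\Z)$ is generated by first Chern classes. So the Atiyah--Hirzebruch spectral sequence collapses, and $F^{2n+\epsilon}$ is the closure of $I^nF^\epsilon$. By the completion theorem~\cite{AS69}, $F^\epsilon$ is the $I$-adic completion of $M$, and the two topologies agree. This proves (2).
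\end{proof}

For $x\in\cF_d$, let $z\in M$ correspond to $\cx x$. If $d\not\equiv\epsilon$, then $z=0$ and $2x=0$. Otherwise Proposition~\ref{kernel} and Lemma~\ref{cartan} give
\begin{equation}\label{sandwich}
x\in\cK_d\ \Longrightarrow\ z\in I^{n+1}M,\qquad
z\in I^nM\ \Longrightarrow\ 2\hat x\in F^{d+3},\qquad n=\tfrac12(d+4-\epsilon).
\end{equation}

For $k$ dividing $|C|$, let $\delta_k$ be the function on $C$ equal to $|C|$ on elements of order $k$ and $0$ elsewhere. It is an integral combination of permutation characters~\cite[\S9.4]{Ser77}. The module $\delta_kR(C)$ is isomorphic to $\Z[\zeta_k]$, and the augmentation ideal acts on it as $(1-\zeta_k)$. For $k>1$, the element $1-\zeta_k$ is a unit unless $k=p^j$, in which case $(1-\zeta_k)^{\varphi(k)}$ generates $(p)$. Hence
\begin{equation}\label{delta}
\delta_k\in I^n\ \text{ if $k>1$ is not a prime power},\qquad p^{\lceil n/\varphi(k)\rceil}\delta_k\in I^n\ \text{ if }k=p^j>1.
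\end{equation}

\subsection{Compact groups}
A \emph{Cartan subgroup} of $G$ is a topologically cyclic closed subgroup of finite index in its normalizer. We use these results of Segal~\cite[\S1]{Seg68}. There are finitely many conjugacy classes of Cartan subgroups, and each has the form $T\times C$. Each $g\in G$ lies in a Cartan subgroup $S$ whose component group it generates. Every element of the component of $g$ in $G$ is then conjugate to an element of $gT$.

\begin{thm}\label{growth}
If $\chi_x\not\equiv0$ on the identity component of $G$, then $o_d(x)=\infty$ for large $d$. Otherwise every $o_d(x)$ is finite, only finitely many primes divide these numbers, and $v_p(o_d(x))=d/2\varphi(q_p(x))+O(1)$ for each prime $p$.
\end{thm}

\begin{proof}
\emph{Lower bound.} Let $g$ be a $p$-element of least order $q$ in a component on which $\chi_x\not\equiv0$; we allow $q=1$. Choose $S$ as above. By minimality of $q$, we have $S=T\times\langle g\rangle$. By the conjugacy statement, $\chi_x\not\equiv0$ on $gT$.

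Let $z\in M$ correspond to $\cx\res_Sx$. Expand the function $t\mapsto z(gt)$ in the variables $y_i=1-t_i$, where the $t_i$ are coordinates on $T$. This gives a nonzero element of $\Z[\zeta_q][[y_1,y_2,\dots]]$. Fix a nonzero coefficient $z_0$, belonging to a monomial of degree $j$. The expansion maps $I$ into $(1-\zeta_q,y_1,y_2,\dots)$. So if $o_d(x)$ is finite and $d$ is large,~\eqref{sandwich} gives
\[
o_d(x)\,z_0\in(1-\zeta_q)^{n+1-j}.
\]
For $q=1$ this is impossible. For $q>1$ it gives $v_p(o_d(x))\ge d/2\varphi(q)-O(1)$.

\emph{Upper bound.} Suppose $\chi_x\equiv0$ on the identity component. The class $\tr_S^G(1)\in\KO^0(BG)$ comes from the equivariant Euler characteristic of $G/S$. Its character is $g\mapsto\chi((G/S)^g)$, which is constant on components. At a topological generator of a Cartan subgroup $S'$, it vanishes unless $S'$ is subconjugate to $S$, and it equals $|N_G(S)/S|$ if $S'=S$. By triangularity, there are integers $n_S$ and $N_0>0$ with $N_0=\sum_Sn_S\tr_S^G(1)$, the sum being over conjugacy classes of Cartan subgroups. Thus
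\[
N_0\hat x=\sum_Sn_S\tr_S^G\res_S\hat x.
\]

Fix $S=T\times C$, and let $z$ correspond to $\cx\res_Sx$. Then $\delta_kz=0$ if $k=1$, or if $k=p^j<q_p(x)$. Let $D_n$ be the product of the numbers $p^{\lceil n/\varphi(q_p(x))\rceil}$ over the primes $p$ dividing $|C|$. By~\eqref{delta},
\[
D_n|C|\,z=\sum_kD_n\delta_kz\in I^nM.
\]
By~\eqref{sandwich}, $2|C|D_n\res_S\hat x$ lies in $F^{d+3}$. Transferring proves the upper bound and the finiteness assertions.
\end{proof}

\subsection{Finite groups}

\begin{thm}\label{bounds}
Let $G$ be finite and $d\ge-1$. Then $o_d(x)$ is finite if and only if $\chi_x(1)=0$. In that case $\nu_d(x)\mid o_d(x)\mid2|G|\,\nu_d(x)$.
\end{thm}

\begin{proof}
Suppose $x\in\cK_d$. Applying~\eqref{sandwich} to the trivial subgroup gives $\chi_x(1)=0$. Now apply it to $\langle g\rangle$, where $g$ has order $q=p^j>1$. Either $\chi_x(g)=0$, or $\chi_x(g)$ is divisible by $2^{\epsilon/2}(1-\zeta_q)^{(d+6-\epsilon)/2}$. Since $\epsilon=1$ forces $p=2$, we get $\nu_d(x)=1$. Applying this to multiples of an arbitrary $x$ gives the first divisibility.

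For the second, it suffices to show that $\nu_d(x)=1$ implies $2|G|x\in\cK_d$. Artin's formula~\cite[\S9.4]{Ser77} reads $|G|=\sum_C\Ind_C^G\delta_{|C|}$, summed over all cyclic subgroups. So
\[
|G|\hat x=\sum_C\tr_C^G(\delta_{|C|}\res_C\hat x).
\]
By~\eqref{sandwich}, we need only show that $\delta_{|C|}z\in I^nM$ for each $C$, where $z$ corresponds to $\cx\res_Cx$.

This is clear if $C$ is trivial, and follows from~\eqref{delta} if $|C|$ is not a prime power. Let $|C|=q=p^j$ and let $g$ be a generator. The hypothesis gives $2^\epsilon z(g)\in(1-\zeta_q)^n\Z[\zeta_q]$. If $\epsilon=0$, the claim follows from $\delta_qR(C)\cong\Z[\zeta_q]$. If $\epsilon=1$, then $M=\Z[\zeta_q]$ and $\delta_q$ acts on it as the even integer $q$, so the claim follows again.
\end{proof}

\section{The remnant of Bott periodicity}\label{s:period}

We now construct an operator that raises the dimension and increases orders by exactly the predicted amount. It is a characteristic class of the regular representation, in the spirit of Quillen's use of such classes~\cite{Qui71}. Put $\Gamma=\pi_0G$ and $L=8\varphi(|\Gamma|)$.

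\begin{lem}\label{operator}
Let $p$ divide $|\Gamma|$. There is $\Lambda\in RO(\Gamma)$ with $\Lambda\cK_d\subset\cK_{d+L}$ for all $d$. Its character vanishes at $1$, and at every element of order $q=p^j>1$ it takes an integer value $\mu_q$, depending only on $q$, with $v_p(\mu_q)=L/2\varphi(q)$.
\end{lem}

\begin{proof}
Quaternionic bundles have symplectic Pontrjagin classes in $\mathit{MSp}^{4i}$, and hence in $\MTSpin^{4i}$. Their images in $\KO^{4i}$ come from virtual representations of $\mathrm{Sp}_n$. Up to sign, these have as characters the elementary symmetric functions of the $2-t_j-t_j^{-1}$~\cite{CF66}. Let $b_i$ be these characters for the representation $\mathbb H[\Gamma]$. At an element $\gamma$ of order $q$,
\[
\sum_ib_i(\gamma)X^i=\prod_{\zeta^q=1}\bigl(1+(2-\zeta-\zeta^{-1})X\bigr)^{|\Gamma|/q}.
\]
So $b_i(\gamma)$ is an integer depending only on $q$, and $b_i(1)=0$ for $i>0$.

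Let $q=p^j>1$ and $\varpi=2-\zeta_q-\zeta_q^{-1}$, so $v_p(\varpi)=2/\varphi(q)$. Replace $X$ by $X/\varpi$ and reduce modulo $1-\zeta_q$. Since $(2-\zeta_q^u-\zeta_q^{-u})/\varpi\equiv u^2$, the product becomes $f(X)^{|\Gamma|/p}$, where
\[
f(X)=\prod_{u\in\F_p^\times}(1+u^2X)=\begin{cases}1+X,&p=2,\\ \bigl(1-(-X)^{(p-1)/2}\bigr)^2,&p>2.\end{cases}
\]
Let $p^h$ be the exact power of $p$ dividing $|\Gamma|$. The first nonconstant term of $f^{|\Gamma|/p}$ has degree $i=2^{h-1}$ if $p=2$, and $i=\varphi(p^h)/2$ otherwise. This degree does not depend on $q$, and $v_p(b_i(\gamma))=2i/\varphi(q)$. Since $4i$ divides $L$, we can take $\Lambda=b_i^{L/4i}$ and apply~\eqref{mult}.
\end{proof}

\begin{thm}\label{periodic}
Suppose $\chi_x\equiv0$ on the identity component and $q=q_p(x)<\infty$. If $G$ is finite, or if $q=p$, then for all large $d$,
\[
v_p(o_{d+L}(x))=v_p(o_d(x))+L/2\varphi(q).
\]
\end{thm}

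\begin{proof}
Localize at $p$, and put $k_d=v_p(o_d(x))$. Under either hypothesis, an element of order $q$ in a component where $\chi_x\not\equiv0$ also has order $q$ in $\Gamma$. So $y=(\Lambda-\mu_q)x$ has $q_p(y)\ge pq$. By Theorem~\ref{growth}, $p^{k_d}y\in\cK_{d+L}$ for large $d$. Then
\[
p^{k_d}\mu_qx=\Lambda p^{k_d}x-p^{k_d}y\in\cK_{d+L},
\]
so $k_{d+L}\le k_d+L/2\varphi(q)$. The numbers $k_d-d/2\varphi(q)$ are therefore eventually nonincreasing along each progression of step $L$. They are bounded and lie in a discrete set, so they are eventually constant along each progression.
\end{proof}

For finite $G$, let $r_q$ be the rank of the group of restrictions of the characters $\chi_x$, $x\in\cF_d$, to the elements lying over elements of order $q$ in $G$.

\begin{thm}\label{image}
Let $G$ be finite, and fix $d\bmod8$. There are integers $\rho\in\{0,1\}$ and $h\ge0$ such that for large $d$,
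\[
\im\FI_d\cong\Z^\rho\oplus(\Z/2)^h\oplus\bigoplus_{q=p^j>1}\ \bigoplus_{i=1}^{r_q}\Z/p^{a_{q,i}(d)},\qquad a_{q,i}(d+L)=a_{q,i}(d)+\frac L{2\varphi(q)}.
\]
\end{thm}

\begin{proof}
Let $\cF^0\subset\cF_d$ be the subgroup where $\chi_x(1)=0$. The quotient $\cF_d/\cF^0$ is free of rank $\rho\le1$. By Theorem~\ref{bounds}, $\cK_d$ has finite index in $\cF^0$, so $\im\FI_d\cong\Z^\rho\oplus\cF^0/\cK_d$.

Localize at a prime $p$. Let $A$ be the free $\Z_{(p)}$-module of restrictions of characters of elements of $\cF^0$ to the $p$-elements. Let $\cN=\ker(\cF^0\to A)$, and let $B_d\subset A$ be the image of $\cK_d$.

\emph{Step 1: the lattices $B_d$.} We may assume that $p$ divides $|G|$, as otherwise $A=0$. The operator $\Lambda$ acts on $U=A\otimes\Q$ diagonalizably, with eigenvalue $\mu_q$ of multiplicity $r_q$. Let $U_d\subset U$ be the lattice of functions $u$ such that $u(g)p^{-(d+6)/2\varphi(q)}$ is integral over $\Z_{(p)}$ whenever $g$ has order $q=p^j>1$. Then
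\[
B_d\subset U_d,\qquad \Lambda U_d=U_{d+L},\qquad\Lambda B_d\subset B_{d+L}.
\]
So the finite index $[U_d:B_d]$ is nonincreasing along progressions of step $L$. It stabilizes, and therefore $B_{d+L}=\Lambda B_d$ for large $d$.

The sum of the $k$ smallest exponents among the elementary divisors of $A/B_d$ is the largest $w$ with $\bigwedge^kB_d\subset p^w\bigwedge^kA$. The $\mu_q$ have distinct valuations. Hence $\bigwedge^k\Lambda$ has exactly one eigenvalue $\mu$ of least valuation, namely the product of the $k$ eigenvalues of $\Lambda$ of least valuation. The operators $\mu^{-m}\bigwedge^k\Lambda^m$ converge $p$-adically to a nonzero projection. So $w$ eventually increases by exactly $v_p(\mu)$ at each step. Taking differences in $k$ shows that the elementary divisors of $A/B_d$ obey the stated recursion.

\emph{Step 2: the subgroup $\cN$.} If $x\in\cN$, then $\cx x$ restricts to zero on a Sylow $p$-subgroup, and hence so does $2x$. Restriction to a Sylow subgroup is $p$-locally injective on the target of $\FI_d$, by transfer. Thus $2\cN\subset\cK_d$. The decreasing subgroups $\cN\cap\cK_d$ therefore take a constant value $\cN_\infty$ for $d\ge d_1$, say. The finite group $D=\cN/\cN_\infty$ is killed by $2$.

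Choose a splitting $\cF^0/\cN_\infty\cong D\oplus A$, and let $p^w$ annihilate $\cF^0/\cK_{d_1}$. For large $d$ we have $B_d\subset U_d\subset p^wA$. If $(t,u)\in\cK_d/\cN_\infty$, then $(0,u)$ comes from $\cK_{d_1}$. So does $(t,0)$, which forces $t=0$. Hence $\cF^0/\cK_d\cong D\oplus A/B_d$.
\end{proof}

The period must depend on the group. For the untwisted cyclic group of order $q=p^j$, the phase with $\chi_x=\delta_q$ has $q_p(x)=q$. Any period for it is a multiple of $2\varphi(q)$, since $v_p(o_d(x))$ is an integer.

\section{Computations for elementary abelian $2$-groups}\label{s:elab}

In this section $G$ is an elementary abelian $2$-group. We classify its twists, show that multiplication by $e$ preserves finite orders, and thereby reduce the computation to five small groups.

\subsection{Twists as quadratic forms}
For $v\in G$, put $Q(v)=\theta(v)+2\kappa(v)\in\Z/4$. Here $\theta(v)\in\{0,1\}$, and a lift of $v$ has square $((-1)^F)^{\kappa(v)}$. Then
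\[
Q(v+w)=Q(v)+Q(w)+2B(v,w),
\]
where $B$ is the graded commutator pairing and $B(v,v)=\theta(v)$. This is a quadratic form in the sense of Brown~\cite{Bro72}. It determines $G_f$, and $\ft$ corresponds to orthogonal sum.

On the radical of $B$, the form $Q$ is linear with values in $\{0,2\}$. Splitting off the radical gives
\begin{equation}\label{types}
G_f\cong(\Z/2)^r\times N\quad(\text{\emph{real type}})\qquad\text{or}\qquad G_f\cong(\Z/2)^r\times(C_4\ft N)\quad(\text{\emph{complex type}}).
\end{equation}
Here $C_4$ is $\Z/4$ with trivial grading, and $N$ corresponds to a nondegenerate form, of rank $m$ say.

A nondegenerate symmetric form over $\F_2$ that is not alternating has an orthonormal basis. So $N\ft E_{0,1}\cong E_{\ell,k}$ for some $\ell+k=m+1$. Since $E_{4,0}\cong E_{0,4}$~\cite[Corollary 2.31]{DKS26}, we may take $\ell\le3$. Put $s=\ell-k+1$, so that $\R^f[N]$ is Morita equivalent to the Clifford algebra of index $s\bmod8$. We also have $C_4\ft E_{1,0}\cong C_4\ft E_{0,1}$.

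It follows that all these twists are vector bundle twists; write $\MTH(G_f)\simeq\MTSpin\wedge Y$ with $Y=BG^W$. The $\ko$-homology of $Y$ has no odd torsion, so $\iota$ is injective by Proposition~\ref{kernel}. We may thus compute all orders in $(I_\Z\ko)^*(Y)$.

\subsection{The spiral map}
For $G_f=E_{\ell,k}$, the next lemma follows from the analysis of the spiral map $\mathrm{sp}^\phi$ in~\cite[\S5.3]{DKS26}. We adapt the Margolis homology argument used in that section.

\begin{lem}\label{stab}
If $x\in\cF_d(G_f)$ has $o_d(x)<\infty$, then $o_{d+1}(xe)=o_d(x)$.
\end{lem}

\begin{proof}
The class $\FI_{d+1}(xe)$ is the pullback of $\FI_d(x)$ along the map~\eqref{emap}. The torsion subgroup of $(I_\Z\ko)^{d+2}(Y)$ is $\Ext(\ko_{d+1}(Y),\Z)$, and $\ko_*(Y\wedge P)$ is finite in each degree. So it suffices to show that the image of $\ko_{*+1}(Y\wedge P)\to\ko_*(Y)$ contains all the torsion. We work $2$-locally.

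Let $K$ be the cofiber of $e\colon\Sigma^{-1}P\to S^0$. The mod $2$ cohomology of $\Sigma^{-1}P$ has basis $t^i$, $i\ge-1$, with $Q_1t^i=it^{i+3}$, and $e^*(1)=t^0$. Hence $H^*(K;\F_2)$ is $Q_1$-acyclic, and $S^0\to K$ is zero on mod $2$ homology. Let $z\in\ko_*(Y)$ be torsion, with image $z'\in\ko_*(Y\wedge K)$. Then $z'$ has zero image in mod $2$ homology, and we must show that $z'=0$.

Suppose $\theta\ne0$. Then $H^*(Y;\F_2)$ is $Q_0$-acyclic, by the K\"unneth formula in a basis containing $\theta$. Both Margolis homologies of $Y\wedge K$ vanish, so its cohomology is free over $\mathcal A(1)$~\cite{AM71}. The Adams spectral sequence then shows that $\ko_*(Y\wedge K)$ injects into mod $2$ homology, so $z'=0$.

Suppose $\theta=0$. The same argument applies to the cofiber $Y/S^0$ of the bottom cell, so $z'$ comes from $\ko_*(K)$. The spectrum $K$ is the cofiber of the Kahn--Priddy map, and $\ko\wedge K\simeq\bigvee_{i\ge0}\Sigma^{4i}H\Z_{(2)}$ by Mahowald~\cite[Lemma 7.2]{Mah82}. So $\ko_*(K)$ is torsion-free. It maps injectively to $\ko_*(Y\wedge K)\otimes\Q$, and therefore $z'=0$.
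\end{proof}

\subsection{The image of the free-to-interacting map}
Put $t=d+s-2$ and $b=(d+4-m)/2$. We interpret $\Z/2^c$ as $0$ when $c\le0$.

\begin{thm}\label{exact}
Let $G_f$ be as in~\eqref{types} and $d\ge-1$. Then $\im\FI_d\cong\bigoplus_{i=0}^rA_i^{\oplus\binom ri}$, where
\begin{equation}\label{table}
A_i=\begin{cases}
\Z/2^{\,b+1-i},&\text{real type, }t\equiv0\bmod8,\\
\Z/2^{\,b-i},&\text{real type, }t\equiv4\bmod8,\\
\Z/2,&\text{real type, }t\equiv-j\bmod8\text{ with }j\in\{1,2\},\text{ and }d\ge m+2i+j-4,\\
\Z/2^{\,b-i},&\text{complex type, }d\equiv m\bmod2,\\
0,&\text{otherwise,}
\end{cases}
\end{equation}
with one exception: $A_0=\Z$ if $\theta=0$ and $d\equiv2\bmod4$. If $\cF_d$ is torsion-free, then $o_d(x)=\nu_d(x)$ for all $x\in\cF_d$.
\end{thm}

\begin{proof}
When $\theta\ne0$, we prove~\eqref{table} for all integers $d$.

\emph{Step 1: reduction to $r=0$.} For any finite fermionic group $H$,
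\[
\cF_d(H\times\Z/2)=\cF_d(H)\oplus\cF_d(H)(1-\sigma).
\]
The stable splitting $(B\Z/2)_+\simeq S^0\vee(B\Z/2)^\sigma$ matches $1-\sigma$ with $\hat\lambda$. So $\FI_d$ for $H\times\Z/2$ is the direct sum of $\FI_d$ for $H$ and $\FI_{d-1}$ for $H\ft E_{1,0}$. The substitution $(d,m,s)\mapsto(d-1,m+1,s+1)$ turns the formula for $A_i$ into that for $A_{i+1}$. It therefore suffices to treat $r=0$. In this case $\cF_d$ is cyclic: it is $\KO^t$ in real type and $\KU^{d+m}$ in complex type.

\emph{Step 2: reduction to five groups.} Suppose $\theta=0$ and $d\equiv2\bmod4$. Then $\cF_d\cong\Z$, and it contains a class with $\chi(1)\ne0$, induced from the trivial subgroup. Theorem~\ref{bounds} gives $A_0=\Z$. In every other case the target of $\FI_d$ is finite.

The formula is invariant under $(d,m,s)\mapsto(d+1,m+1,s-1)$. By Lemma~\ref{stab} we may add and remove factors $E_{0,1}$. This leaves
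\[
E_{0,1},\quad E_{1,0},\quad E_{2,0},\quad E_{3,0},\quad C_4\ft E_{0,1}.
\]
For these groups and $d\le-2$, the target of $\FI_d$ vanishes, and substitution shows that~\eqref{table} also gives $0$. So let $d\ge-1$. Then $b\ge0$.

\emph{Step 3: the degrees with $\cF_d\cong\Z$.} Since $\theta\ne0$, the twisted integral cohomology of $BG$ is killed by $2$. Hence $2F^p\subset F^{p+2}$ in $\KU_\tau^*(BG)$, and every class of odd degree lies in $F^1$.

In real type, let $x_0$ be $e$, $\lambda$, $\lambda^2$ or $\lambda^3$, respectively. Then $\cx\hat x_0$ is a product of $m$ classes of odd degree, so $2^b\cx\hat x_0\in F^{m+2b}=F^{d+4}$. Both $2x_0$ and $ax_0$ are realifications of complex Bott translates of $\cx x_0$. So $o_d(x_0)\mid2^{b+1}$ when $t\equiv0$, and $o_d(ax_0)\mid2^b$ when $t\equiv4$. The characters of $x_0$ and $ax_0$ have absolute values $2^{m/2}$ and $2^{m/2+1}$ at the product of the generators of the group. Theorem~\ref{bounds} gives the opposite divisibilities.

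For $C_4\ft E_{0,1}$, the dimension $d$ is odd and $m=1$. The generator of $C_4$ is a complex structure on every module, so a generator $x$ of $\cF_d$ is a realification. The same argument gives $o_d(x)\mid2^b$. The complex supertrace of an irreducible module at an odd element is real or imaginary, of normalized absolute value $\sqrt2$. Multiplying the element by the generator of $C_4$ exchanges these two cases. So $|\chi_x|$ is $2\sqrt2$ at one odd element of $G$ and $0$ at the other. Theorem~\ref{bounds} gives $o_d(x)=2^b$.

\emph{Step 4: the degrees with $\cF_d\cong\Z/2$.} For the four groups of real type,~\eqref{table} asserts that $\FI_d(\eta^jx_0)\ne0$ whenever $d\ge-1$. Since $\cK_{d+8}\subset\cK_d$, it is enough to check the least such $d$ in each residue class. For $E_{1,0}$ and $E_{0,1}$ this is the computation of Freed--Hopkins~\cite[\S9.3]{FH21} in classes BDI and DIII. The class $\eta\lambda^2$ in dimension $-1$ restricts to $\eta^2\lambda$ on $E_{1,0}$, so it also survives.

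There remain $\eta^2\lambda^2$ and $\eta\lambda^3$ in dimension $6$, and $\eta^2\lambda^3$ in dimension $5$. Multiplication by $\hat\lambda$ preserves the skeletal filtration. So if one of these lay in the kernel, Proposition~\ref{kernel} would put $\eta^j\lambda^4$ in $\cK_{6-j}$ for $E_{4,0}\cong E_{0,4}$. By Lemma~\ref{stab}, $\eta^je$ would lie in $\cK_{3-j}$ for $E_{0,1}$, a contradiction.

\emph{Step 5: the character formula.} Write $G_f=(\Z/2)^r\times H$ as in~\eqref{types}, and let $y$ generate $\cF_d(H)\cong\Z$. By Step 3 and multiplicativity, every nonzero value of $\chi_y$ has absolute value $2^\gamma$. Here $\gamma=m/2$ in the first row of~\eqref{table}, and $\gamma=m/2+1$ in the second and fourth. Put $c=(d+6)/2-\gamma$, and write
\[
x=\sum_{J\subset\{1,\dots,r\}}k_J\,y\prod_{i\in J}(1-\sigma_i).
\]
We have shown that $x\in\cK_d$ if and only if $2^{|J|}k_J\in2^c\Z$ for every $J$, together with $k_\emptyset=0$ in the exceptional case.

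Now suppose $\nu_d(x)=1$. Choose $g\in H$ with $\chi_y(g)\ne0$, taking $g=1$ in the exceptional case. Evaluating $\chi_x$ on $(\Z/2)^r\times\{g\}$ gives $\sum_{J\subset J'}2^{|J|}k_J\in2^c\Z$ for every $J'$. In the exceptional case $\chi_x(1)=0$ gives $k_\emptyset=0$. M\"obius inversion shows that $x\in\cK_d$. With Theorem~\ref{bounds}, this proves $o_d=\nu_d$.
\end{proof}

\begin{exm}
The groups $E_{\ell,k}$ have real type, with $r=0$, $m=\ell+k$ and $s=\ell-k$. For $E_{1,0}$ at $d=1$ we get $\Z/8$, and for $E_{0,1}$ at $d=3$ we get $\Z/16$. Adding two commuting unitary involutions to the latter gives $\Z/16\oplus(\Z/8)^2\oplus\Z/4$. The group $C_4\ft E_{0,1}$, which is not of the form $E_{\ell,k}$, gives $\Z/2^{(d+3)/2}$ in each odd dimension.
\end{exm}

\section{An aperiodic spiral}\label{s:aperiodic}

We show that the hypothesis of Theorem~\ref{periodic} cannot be dropped. The mechanism is that $(X+Y)^k=X^k+Y^k$ holds over $\F_2$ exactly when $k$ is a power of $2$. This is also the familiar obstruction to the Skolem--Mahler--Lech theorem in positive characteristic; see Derksen~\cite{Der07}.

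\subsection{The group}
Indices are taken mod $3$. Let $T=(\mathrm U_1)^3/\langle(-1,-1,-1)\rangle$. Let $T_i\subset T$ be the $i$th coordinate circle, and $u_i\in T_i$ its involution. Then $Z=\{1,u_1,u_2,u_3\}$ is a Klein four-group.

Let $J$ be generated by $T$ and commuting elements $g_1,g_2,g_3$, subject to
\[
g_1g_2g_3=1,\qquad g_i^2=u_{i+1},\qquad g_i\text{ fixes $T_i$ and inverts $T_{i+1}$ and $T_{i+2}$}.
\]
Thus $J$ is the quotient of $T\rtimes(\Z/4)^2$ by a central four-group, and $\Gamma=J/T=\{1,\gamma_1,\gamma_2,\gamma_3\}$. Let $\sigma_i$ be the character of $\Gamma$ with kernel $\langle\gamma_i\rangle$, and let $\mathbf1_i$ be the indicator function of $g_iT$. The functions
\[
4\cdot\mathbf1_i=(1-\sigma_{i+1})(1+\sigma_i),\qquad w\coloneqq4(\mathbf1_1+\mathbf1_2+\mathbf1_3)
\]
are virtual characters. They lie in $F^2K^0(BJ)$; in this section we omit the hats.

\begin{prop}\label{example}
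For $k\ge1$, the order of $w$ in $K^0(BJ)/F^{8k+2}$ is $2^{2k-1}$ if $k$ is a power of $2$, and $2^{2k}$ otherwise.
\end{prop}

\begin{proof}
\emph{Upper bounds.} Let $\xi_i=t_{i+1}t_{i+2}$, a character of $T$, and let $W_i=\Ind_T^J\xi_i$. Its weights are $t_{i+1}^{\pm1}t_{i+2}^{\pm1}$. Its Euler class $P_i(g)=\det(1-g\mid W_i)$ lies in $F^8$.

An element $g\in g_jT$ permutes the four weight lines in two transpositions, and $g^2=u_{j+1}s$ for some $s\in T_j$. For $i=j$, every weight is $-1$ on $g^2$, so $P_j(g)=4$. For $i\ne j$ we get $P_i(g)=2-\xi_i(u_{j+1})(s+s^{-1})$. The sign $\xi_i(u_{j+1})$ is $+1$ for $i=j+1$ and $-1$ for $i=j+2$. Therefore
\begin{equation}\label{Pvalues}
P_j=4\quad\text{and}\quad P_{j+1}+P_{j+2}=4\qquad\text{on }g_jT.
\end{equation}
It follows that $2^{2k}w=\sum_i(4\cdot\mathbf1_i)P_i^k\in F^{8k+2}$.

If $k$ is a power of $2$, the polynomial $R=((X+Y)^k-X^k-Y^k)/2$ has integer coefficients. Checking on each component with~\eqref{Pvalues} gives
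\[
2^{2k-1}w=(1-\sigma_2)P_1^k+(1-\sigma_1)P_2^k+(4\cdot\mathbf1_3)\,R(P_1,P_2)\in F^{8k+2}.
\]

\emph{Lower bounds.} The character $2^{2k-2}w$ has value $4^k$ at the element $g_1$ of order $4$. This is not divisible by $(1-\zeta_4)^{4k+1}$, so $2^{2k-2}w\notin F^{8k+2}$ by Lemma~\ref{cartan}. It remains to show that $2^{2k-1}w\in F^{8k+2}$ forces $k$ to be a power of $2$.

Suppose it lies there, and let $z\in H^{8k+2}(BJ;\Z)$ represent its leading term. On $T$ and on $S_i=T_i\times\langle g_i\rangle$, the Atiyah--Hirzebruch spectral sequences collapse, so the restrictions of $z$ are determined by characters. On $T$ we get $0$. On $S_i$ we have $2^{2k-1}w=(1-\sigma_{i+1})P_i^k$, so
\[
z|_{S_i}=c_1(\sigma_{i+1})\,c^{4k},
\]
where $c$ is the first Chern class of a faithful character of $S_i/T_i\cong\Z/4$.

Consider the Lyndon--Hochschild--Serre spectral sequence of $T\to J\to\Gamma$. Since $H^*(BT;\Z)$ is even and $z|_T=0$, the class $z$ has filtration at least $2$. No differential enters bidegree $(2,8k)$, so $z$ determines a class
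\[
\bar z\in H^2(\Gamma;M),\qquad M=H^{8k}(BT;\Z)=\Sym^{4k}(T^\vee),
\]
where ${}^\vee$ denotes the character group. Represent its restriction to $H^2(\langle\gamma_i\rangle;M)=M^{\gamma_i}/(1+\gamma_i)M$ by $m_i\in M^{\gamma_i}$.

Compare with the spectral sequence of $S_i'\to S_i\to\langle\gamma_i\rangle$, where $S_i'=S_i\cap T=T_i\times\langle u_{i+1}\rangle$. The integral cohomology of $BS_i'$ is again even, and its reduction mod $2$ is $\Sym(Z^\vee)$, as $Z$ is the $2$-torsion of $S_i'$. In this spectral sequence $z|_{S_i}$ is represented by $c^{4k}$. Hence
\begin{equation}\label{restr}
m_i|_Z=a_i^{4k}\in\Sym^{4k}(Z^\vee),
\end{equation}
where $a_i$ is the character of $Z$ with kernel $\langle u_i\rangle$. Note that $a_3=a_1+a_2$.

The subtorus $T_1\times T_2$ has $2$-torsion $Z$. Its cohomology is $\Z[y_1,y_2]$, on which $\Gamma$ acts by sign changes. Restricting to this subtorus and discarding all monomials with an odd exponent defines a $\Gamma$-invariant map $f\colon M\to\Z[y_1^2,y_2^2]$. Now $H^2(\Gamma;\Z)=\Gamma^\vee$, and each character of $\Gamma$ is nontrivial on an even number of the $\gamma_i$. Applied to the coefficients of $f_*\bar z$, this gives
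\[
f(m_1)+f(m_2)+f(m_3)\equiv0\bmod2.
\]
By~\eqref{restr}, the restriction of $m_i$ to $T_1\times T_2$ is congruent mod $2$ to the square $a_i^{4k}$, all of whose monomials have even exponents. So $f(m_i)\equiv a_i^{4k}$, and
\[
a_1^{4k}+a_2^{4k}+(a_1+a_2)^{4k}=0\quad\text{in }\F_2[a_1,a_2].
\]
Therefore $k$ is a power of $2$.
\end{proof}

\subsection{The phase}
Let $G_f=J\times\mathrm U_1$, with $\theta=0$ and $(-1)^F=-1\in\mathrm U_1$. Physically, this is symmetry $J$ together with charge conservation. Let $\C_1$ be the standard character of $\mathrm U_1$. For $d\equiv6\bmod8$, let $x\in\cF_d$ be the realification of $w\otimes\C_1\in\cF_d^\C$.

\begin{thm}\label{aperiodic}
For $k\ge1$, $o_{8k-2}(x)$ equals $2^{2k-1}$ if $k$ is a power of $2$, and $2^{2k}$ otherwise.
\end{thm}

\begin{proof}
Let $d=8k-2$. The twist is the vector bundle twist of $\mathcal L=\C_1^{\otimes2}$ over $BG=BJ\times\mathbb{CP}^\infty$. If $nw\in F^{d+4}K^0(BJ)$, then $n\hat x\in F^{d+4}$ by realification, so $nx\in\cK_d$. By Proposition~\ref{example}, $o_d(x)$ is a power of $2$, and we may localize at $2$.

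Conversely, let $nx\in\cK_d$. By Proposition~\ref{kernel}, $n\,\cx\hat x\in F^{d+6}$. The Thom isomorphism identifies $\cx x$ with $w(1+\mathcal L^{-1})$. Restrict to $BJ\times\mathbb{CP}^1$ and take the coefficient of the Bott class. This gives $nw\in F^{d+4}K^0(BJ)$. Since $d+4=8k+2$, Proposition~\ref{example} finishes the proof.
\end{proof}

Here $q_2(x)=4$, and the growth rate $d/4$ is the one given by Theorem~\ref{growth}. The proof of Theorem~\ref{periodic} does not apply because the relevant elements have order $4$ in $G$ but order $2$ in $\pi_0G$.

\end{document}
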